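# A short proof of Vokřínek's decomposition of homotopy weighted colimits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vokřínek showed that a homotopy weighted colimit is weakly equivalent both to the realization of a bar construction and to a conical homotopy colimit of tensors. We deduce both formulas from a stronger statement with a shorter proof. The coend of the bar construction with a cosimplicial simplicial set $K$ preserves *all* levelwise weak equivalences in $K$, with no cofibrancy condition on $K$. The three objects in Vokřínek's theorem correspond to three contractible choices of $K$.

## 1. The theorem

Let $\mathcal V$ be a closed symmetric monoidal model category. Its unit $I$ need not be cofibrant. Let $\mathbb I^\bullet\to I$ be a Reedy cofibrant replacement of the constant cosimplicial object.

Let $\mathcal M$ be a model $\mathcal V$-category. Thus $\mathcal M$ is tensored and cotensored, its underlying category $\mathcal M_0$ is a model category, and the tensor is a left Quillen bifunctor. The *unit axiom* also holds: $\mathbb I^0\otimes X\to X$ is a weak equivalence for cofibrant $X$.

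A map of $\mathcal V$ is *$\mathcal M$-flat* if the pushout product with it preserves the cofibrations and the trivial cofibrations of $\mathcal M$. An object $U$ is $\mathcal M$-flat if $\varnothing\to U$ is. We fix a small $\mathcal V$-category $\mathcal C$ such that

- **(H1)** every $\mathcal C(b,c)$ is $\mathcal M$-flat;
- **(H2)** every unit map $I\to\mathcal C(c,c)$ is $\mathcal M$-flat.

This is the condition "locally${}_*$ $\mathcal M$-flat" of [V]. We also fix a pointwise cofibrant $\mathcal V$-functor $D:\mathcal C\to\mathcal M$. A weight $W:\mathcal C^{\rm op}\to\mathcal V$ is *projectively cofibrant* if $\varnothing\to W$ has the left lifting property against pointwise trivial fibrations. We write $W\star D$ for the weighted colimit.

**The bar construction.** For a tuple of objects $\mathbf c=(c_0,\dots,c_n)$, put
$$\mathcal C(\mathbf c)=\mathcal C(c_{n-1},c_n)\otimes\dots\otimes\mathcal C(c_0,c_1),\qquad B_{\mathbf c}=Wc_n\otimes\mathcal C(\mathbf c)\otimes Dc_0 .$$
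A map $f:[m]\to[n]$ in $\Delta$ induces a map $B_{\mathbf c}\to B_{\mathbf cf}$ by the following rule. The hom-objects between positions $f(i-1)$ and $f(i)$ are composed, an empty composite being a unit. Those before position $f(0)$ act on $D$, and those after position $f(m)$ act on $W$.

The $B_{\mathbf c}$ thus form a diagram on the category $\mathcal J$ of tuples, which has one arrow $\mathbf c\to\mathbf cf$ for each $f$. They also form a simplicial object
$$B_n(W)=\coprod_{c_0,\dots,c_n}B_{\mathbf c}.$$
Its colimit is the coequalizer of $B_1(W)\rightrightarrows B_0(W)$, which is $W\star D$ [Ke, §3.10].

For a simplicial set $A$ and $X\in\mathcal M$, put $A\otimes X=(\int^n A_n\cdot\mathbb I^n)\otimes X$. As in [V, §1.3], realizations and homotopy colimits of pointwise cofibrant diagrams are given by
$$|X|=\int^{n}\mathbb I^n\otimes X_n,\qquad \operatorname{hocolim}_{\mathcal J}E=\int^{x\in\mathcal J}N(x\downarrow\mathcal J)\otimes Ex .$$

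**Theorem A** (Vokřínek [V, Theorem 2]). *Let $W$ be projectively cofibrant. Then every $B_{\mathbf c}$ is cofibrant, and the canonical maps*
$$|B(W)|\longrightarrow W\star D\longleftarrow\operatorname{hocolim}_{\mathbf c\in\mathcal J}\;Wc_n\otimes\mathcal C(\mathbf c)\otimes Dc_0$$
*are weak equivalences.*

Vokřínek adds that the second equivalence does not need (H2). We prove this too, in §5.

## 2. Earlier proofs and what is new

The proofs I know show that the bar construction is a resolution, and then that the weighted colimit respects this resolution.

Vokřínek [V] resolves the weight. He uses the projective model structure on enriched presheaves and the Reedy cofibrancy of the bar construction. He also uses a contraction theorem for extra degeneracies, which he derives from the homotopy cofinality theorem, and the Bousfield–Kan comparison between realizations and homotopy colimits.

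Shulman [Sh] resolves the diagram; see also [Ri, Chapter 9] and [Bl, §2.3]. This can be combined with Gambino's theorem that $\star$ is a Quillen bifunctor [G], whose enriched form appears in [KP, Proposition 2.3.1]. That is the shortest earlier route I know. Its contraction step assumes a strong monoidal left adjoint $\mathsf{sSet}\to\mathcal V$, which Theorem A does not provide.

Related results are Arakawa's formula for unenriched diagrams in arbitrary model categories [A] and Heine's formula for enriched $\infty$-categories [He, Theorem 3.44].

We keep $W$ and $D$ fixed and vary the cosimplicial object used for realization. For a cosimplicial simplicial set $K$, put
$$\Phi_W(K)=\int^{n\in\Delta}K^n\otimes B_n(W).$$

**Theorem B.** *Let $W$ be projectively cofibrant. Then $\Phi_W$ sends all monomorphisms to cofibrations and all levelwise weak equivalences to weak equivalences.*

Theorem B, which I have not found in the literature, and the resulting proof of Theorem A are the contribution of this note. The point is that $K$ need not be Reedy cofibrant. We may therefore take $K=\ast$, which gives the strict colimit $W\star D$, up to the unit axiom.

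The proof uses none of the following:

- a contraction theorem for extra degeneracies;
- a homotopy cofinality theorem;
- the comparison between realizations and homotopy colimits;
- a model structure, or Ken Brown's lemma, on a category of enriched functors.

In their place we use one elementary fact about finite ordinals (Lemma 1) and the mapping cylinder of simplicial sets. The proof also needs neither cofibrant generation of $\mathcal V$ nor flatness of $\mathcal C$ with respect to $\mathcal V$ itself, both of which are standing assumptions in [V].

Lemmas 2 and 3 are the two ingredients shared with earlier proofs, and we prove them in full. Lemma 2 is the usual latching computation ([Sh, §23], [V, Appendix B]), and Lemma 3 is Gambino's adjunction argument. Lemma 1 is of Eilenberg–Zilber type; compare [BK, X.4] and [BR]. The adjunction $j\dashv u$ below also appears in [V, Appendix A], where it is used to verify cofinality.

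**What we quote.** Theorems A and B use two textbook facts beyond the basic properties of model categories and simplicial sets. Define the simplicial set $\operatorname{map}(X,Z)=\mathcal M_0(\mathbb I^\bullet\otimes X,Z)$. The functor $\operatorname{map}(X,-)$ is right adjoint to $A\mapsto A\otimes X$, and $\operatorname{map}(-,Z)$ turns colimits into limits.

**(F1)** The functor $A\mapsto\int^nA_n\cdot\mathbb I^n$ is left Quillen [Ho, Proposition 3.6.8 and §5.4]. Hence, for a cofibration $X\to X'$ and a (trivial) fibration $Z\to Z'$ in $\mathcal M$, the map
$$\operatorname{map}(X',Z)\to\operatorname{map}(X,Z)\times_{\operatorname{map}(X,Z')}\operatorname{map}(X',Z')$$
is a (trivial) Kan fibration.

**(F2)** Diagrams of simplicial sets on a Reedy category form a model category with levelwise weak equivalences. A map is a cofibration when its relative latching maps are monomorphisms. It is a (trivial) fibration when its relative matching maps are (trivial) Kan fibrations [Ho, Theorem 5.2.5].

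## 3. Proof of Theorem B

Let $\Delta_\top\subset\Delta$ consist of all the objects $[n]$ and the maps that preserve the top element. It is a Reedy category, with injections raising degree and surjections lowering it.

**Lemma 1.** *Every monomorphism $K\to K'$ of functors $\Delta_\top\to\mathsf{sSet}$ is a Reedy cofibration.*

*Proof.* The latching object of $K$ at $[n]$ is the colimit of the values $K^S$ over the proper subsets $S\subset[n]$ containing $n$. The formula
$$e_S(i)=\min\{s\in S: s\ge i\}$$
defines an idempotent of $[n]$ in $\Delta_\top$ with image $S$. So $K^S\to K^n$ is injective, and its image consists of the simplices fixed by $e_S$.

Iterating $e_Se_{S'}$ moves each element of $[n]$ upwards until it first meets $S\cap S'$. Thus $(e_Se_{S'})^n=e_{S\cap S'}$, which gives $K^S\cap K^{S'}=K^{S\cap S'}$. The latching object is therefore the union $\partial K^n=\bigcup_SK^S$ inside $K^n$. The same holds for $K'$.

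The description by fixed simplices gives $K^n\cap\partial K'^n=\partial K^n$. Hence $K^n\sqcup_{\partial K^n}\partial K'^n\to K'^n$ is injective. ∎

Over $\Delta$ the lemma fails for $\varnothing\to\ast$, because two faces of a simplex can be disjoint.

For $c\in\mathcal C$, put
$$Y^c_n=\coprod_{c_0,\dots,c_{n-1}}\mathcal C(c_0,\dots,c_{n-1},c)\otimes Dc_0\quad(n\geq1),\qquad Y_0^c=Dc .$$
The rule of §1 makes $Y^c$ a functor $\Delta_\top^{\rm op}\to\mathcal M_0$, because top-preserving maps never use the action on the weight.

**Lemma 2.** *The latching maps $\ell_n^c:L_n^c\to Y_n^c$ are cofibrations.*

*Proof.* We work with families $X=(X^c)_{c\in\mathcal C}$ of objects of $\mathcal M$, taking colimits and cofibrations componentwise. Put $(TX)^c=\coprod_b\mathcal C(b,c)\otimes X^b$, and let $\eta:X\to TX$ be given by the units of $\mathcal C$. Then $T$ preserves colimits, $Y_n=T^nD$, and the degeneracies insert $\eta$.

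If $i:X\to X'$ is a cofibration, then so is
$$\hat\eta(i):X'\sqcup_XTX\to TX'.$$
Indeed, its $c$-component is the coproduct of the maps $\mathcal C(b,c)\otimes i^b$ for $b\ne c$ and the pushout product of $I\to\mathcal C(c,c)$ with $i^c$. These are cofibrations by (H1) and (H2).

A surjection $\sigma$ out of $[n]$ is determined by the subset $P=\{k:\sigma(k-1)<\sigma(k)\}$ of $\{1,\dots,n\}$. So the degeneracies form an $n$-cube $Q_n:P\mapsto T^{|P|}D$, and $L_n$ is its colimit over the proper subsets $P$. Separating the cases $n\notin P$ and $n\in P$ exhibits $Q_n$ as the map of cubes $\eta:Q_{n-1}\to TQ_{n-1}$. Hence
$$L_n=Y_{n-1}\sqcup_{L_{n-1}}TL_{n-1},\qquad \ell_n=\hat\eta(\ell_{n-1}).$$
The lemma follows by induction from the cofibration $\ell_0:\varnothing\to D$. ∎

**Lemma 3.** *If $W$ is projectively cofibrant, then $W\star-$ sends pointwise (trivial) cofibrations of $\mathcal V$-functors $\mathcal C\to\mathcal M$ to (trivial) cofibrations.*

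*Proof.* Let $i:E\to E'$ be a pointwise cofibration and $p:Z\to Z'$ a fibration, one of them trivial. Solving a lifting problem of $W\star i$ against $p$ amounts to lifting a map out of $W$ through
$$\mathcal M(E'-,Z)\to\mathcal M(E-,Z)\times_{\mathcal M(E-,Z')}\mathcal M(E'-,Z').$$
This map is a pointwise trivial fibration, so the lift exists. ∎

*Proof of Theorem B.* Call a monomorphism of cosimplicial simplicial sets *trivial* if it is a levelwise weak equivalence. Write $\Phi_c$ for $\Phi_{\mathcal C(-,c)}$.

**Step 1: $\Phi_c$ sends (trivial) monomorphisms to (trivial) cofibrations.** The inclusion $u:\Delta_\top\to\Delta$ has a left adjoint $j$, which adjoins a new top element. Precomposition with $u$ is therefore left adjoint to precomposition with $j$. By definition $B(\mathcal C(-,c))=Y^c\circ j$. So, naturally in $K$ and $Z$,
$$\mathcal M_0(\Phi_c(K),Z)\cong\operatorname{Nat}_\Delta\big(K,\operatorname{map}(Y^c,Z)\circ j\big)\cong\operatorname{Nat}_{\Delta_\top}\big(Ku,\operatorname{map}(Y^c,Z)\big).\tag{1}$$
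Thus $\Phi_c(k)$ lifts against $p$ if and only if $ku$ lifts against $\operatorname{map}(Y^c,p)$.

If $k$ is a (trivial) monomorphism, then $ku$ is a (trivial) Reedy cofibration by Lemma 1. The relative matching maps of $\operatorname{map}(Y^c,p)$ are the maps of (F1) formed from $\ell^c_n$ and $p$. By Lemma 2, $\operatorname{map}(Y^c,p)$ is therefore a (trivial) Reedy fibration whenever $p$ is a (trivial) fibration. The required lifts exist by (F2).

**Step 2: the same holds for $\Phi_W$.** The object $\Phi_W(K)$ is built from the values of $W$ by colimits and by tensoring with fixed objects. So it preserves weighted colimits in the variable $W$. By the Yoneda lemma, $W$ is the $W$-weighted colimit of the representables. Hence, naturally in $K$,
$$\Phi_W(K)\cong W\star\big(c\mapsto\Phi_c(K)\big).$$
Now apply Lemma 3 and Step 1.

**Step 3: $\Phi_W$ preserves weak equivalences.** We use Brown's factorization trick. Let $f:K\to K'$ be a levelwise weak equivalence, with levelwise mapping cylinder $K''=(K\times\Delta^1)\sqcup_{K\times\{1\}}K'$. The end inclusions $a:K\to K''$ and $b:K'\to K''$ are trivial monomorphisms. The projection $r:K''\to K'$ satisfies $ra=f$ and $rb=\mathrm{id}$.

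By Step 2, $\Phi_W(a)$ and $\Phi_W(b)$ are weak equivalences. By two-out-of-three, so are $\Phi_W(r)$ and $\Phi_W(f)$. ∎

## 4. Proof of Theorem A

Lemma 3 shows that $W\star D$ is cofibrant. Together with (H1), it also shows that
$$B_{\mathbf c}\cong W\star\big(\mathcal C(c_n,-)\otimes\mathcal C(\mathbf c)\otimes Dc_0\big)$$
is cofibrant.

Suppose that every $K^n$ is weakly contractible. By Theorem B and the unit axiom, both arrows in
$$\Phi_W(K)\longrightarrow\Phi_W(\ast)=\mathbb I^0\otimes\operatorname{colim}B(W)=\mathbb I^0\otimes(W\star D)\longrightarrow W\star D\tag{2}$$
are weak equivalences. We make two choices of $K$.

First take $K^n=\Delta^n$. Then $\Phi_W(K)=|B(W)|$, which gives the first equivalence.

Next take $K^n=N([n]\downarrow\Delta^{\rm op})$, the nerve of a category with an initial object. The arrows out of $\mathbf c=(c_0,\dots,c_n)$ in $\mathcal J$ are exactly the arrows out of $[n]$ in $\Delta^{\rm op}$, so $N(\mathbf c\downarrow\mathcal J)=K^n$. Grouping the tuples by length gives
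$$\operatorname{hocolim}_{\mathcal J}B_{\mathbf c}=\int^{\mathbf c\in\mathcal J}K^n\otimes B_{\mathbf c}\cong\int^{n}K^n\otimes\coprod_{c_0,\dots,c_n}B_{\mathbf c}=\Phi_W(K).$$
This gives the second equivalence. ∎

**Remark.** In [V] the hom-objects of $\mathcal C$ are also assumed $\mathcal V$-flat, in order to construct the projective model structure. In that case the right adjoint $U\mapsto\mathcal V(\mathcal C(c,-),U)$ of evaluation at $c$ preserves trivial fibrations, so each $Wc$ is cofibrant. Each $B_{\mathbf c}=Wc_n\otimes(\mathcal C(\mathbf c)\otimes Dc_0)$ is then a tensor of two cofibrant objects, that is, a homotopy tensor. So Theorem A expresses $W\star D$ as a conical homotopy colimit of homotopy tensors, as asserted in [V].

## 5. Supplement: dropping the condition on units

The same argument proves the addendum that follows Theorem 2 in [V]. In place of (F2) we use the projective model structure on diagrams of simplicial sets. It is simplicial, and its fibrations and weak equivalences are levelwise [Hi, Theorems 11.6.1 and 11.7.3].

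**Proposition C.** *Assume (H1) but not necessarily (H2), and let $W$ be projectively cofibrant. If $K$ is projectively cofibrant and levelwise weakly contractible, then (2) is a weak equivalence.*

*Proof.* Let $a$ and $b$ be the end inclusions into the mapping cylinder $K''$ of $K\to\ast$. Arguing as in Steps 2 and 3, it suffices to show that $\Phi_c(a)$ and $\Phi_c(b)$ are trivial cofibrations for every $c$.

By (H1), each $Y^c_n$ is cofibrant, so $\operatorname{map}(Y^c,p)$ is a levelwise fibration for every fibration $p$. By (1), it remains to show that the levelwise weak equivalences $au$ and $bu$ are projective cofibrations over $\Delta_\top$.

The diagram $Ku$ is projectively cofibrant, because the right adjoint $-\circ j$ preserves levelwise trivial fibrations. The diagram $\ast=\Delta_\top([0],-)$ is projectively cofibrant because it is representable. Finally, $Ku\sqcup\ast\to K''u$ is a pushout of the projective cofibration $Ku\times\partial\Delta^1\to Ku\times\Delta^1$. Hence $au$ and $bu$ are projective cofibrations. ∎

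The diagram $K^n=N([n]\downarrow\Delta^{\rm op})$ is projectively cofibrant. It is built from one free cell $\Delta([n_0],-)\times\Delta^q$ for each nondegenerate simplex $[n_0]\to\dots\to[n_q]$ of $N(\Delta^{\rm op})$. So the homotopy colimit formula of Theorem A holds under (H1) alone.

The same is true of the fat realization $\int^{m\in\Delta_{\rm inj}}\mathbb I^m\otimes B_m(W)$. It equals $\Phi_W(K)$ for $K^n=\int^{m\in\Delta_{\rm inj}}\Delta([m],[n])\times\Delta^m$. This $K$ has one free cell in each dimension. Moreover $K^n$ is the fat realization of $\Delta^n$, which is weakly contractible [Se, Proposition A.1].

## References

- **[A]** K. Arakawa, *Homotopy limits and homotopy colimits of chain complexes*, arXiv:2310.00201.
- **[BK]** A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.
- **[Bl]** T. Blom, *Replacing functors with enriched ones*, arXiv:2210.11320.
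- **[BR]** J. E. Bergner and C. Rezk, *Reedy categories and the Θ-construction*, arXiv:1110.1066.
- **[G]** N. Gambino, *Weighted limits in simplicial homotopy theory*, J. Pure Appl. Algebra 214 (2010), 1193–1199.
- **[He]** H. Heine, *The higher algebra of weighted colimits*, arXiv:2406.08925.
- **[Hi]** P. S. Hirschhorn, *Model Categories and Their Localizations*, Amer. Math. Soc., 2003.
- **[Ho]** M. Hovey, *Model Categories*, Amer. Math. Soc., 1999.
- **[Ke]** G. M. Kelly, *Basic Concepts of Enriched Category Theory*, Repr. Theory Appl. Categ. 10 (2005).
- **[KP]** J. Kenig and D. Pavlov, *Moduli spaces of geometric functorial field theories*, arXiv:2609.11812.
- **[Ri]** E. Riehl, *Categorical Homotopy Theory*, Cambridge Univ. Press, 2014.
- **[Se]** G. Segal, *Categories and cohomology theories*, Topology 13 (1974), 293–312.
- **[Sh]** M. Shulman, *Homotopy limits and colimits and enriched homotopy theory*, arXiv:math/0610194.
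- **[V]** L. Vokřínek, *Homotopy weighted colimits*, arXiv:1201.2970.
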